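\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{subsec}[theorem]{}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zl}{\mathbf{Z}_\ell}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\ssc}{^{\mathrm{sc}}}
\newcommand{\red}{^{\mathrm{red}}}
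\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rt}{\widetilde{R\Gamma}}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\GL}{GL}

\title{Higher Picard complexes and linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a field $k$ of characteristic~$0$. Borovoi and van Hamel computed the complex of Galois modules $R\Gamma(\Gb,\Gm)/\kb^\times$ in degrees $\le1$. From the based root datum of $G$ we construct an explicit complex that computes it in all degrees, after an integer $N(G)$ is inverted. One has $N(G)=1$ if the absolutely simple factors of $G$ are split, and $N(G)\le 2$ if $G$ is quasi-split. In degrees $\le2$ nothing needs to be inverted, and we obtain the whole Brauer group of every $G$ in terms of $\pi_1(\Gb)$. In degree $3$, at any prime, no formula in terms of the root datum holds for all $G$.
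\end{abstract}
\maketitle

\section*{Introduction}

We work over a field $k$ of characteristic $0$, with algebraic closure $\kb$ and Galois group $\Gamma$. A bar denotes base change to $\kb$, and $\mu=\Q/\Z(1)$ is the Galois module of all roots of unity.

Let $G$ be a connected linear $k$-group. Denote by $G\red$ its maximal reductive quotient, by $G\ssc$ the simply connected covering of the derived group of $G\red$, and by $Z$ the center of $G\ssc$. If $T\subset G\red$ is a maximal torus and $T\ssc$ is its preimage in $G\ssc$, then the algebraic fundamental group \cite{Bor} and its derived dual are
\[
\pi_1(\Gb)=\X_*(\Tb)/\X_*(\Tb\ssc),\qquad
\pi_1(\Gb)^D=\bigl(\X^*(\Tb)\to\X^*(\Tb\ssc)\bigr),
\]
the latter in degrees $0$ and $1$. We put $\pi=\pi_1(\Gb)\otimes\Zh(1)$. This profinite group maps naturally to $\pi_1(\Gb^{\mathrm{ad}})\otimes\Zh(1)=Z(\kb)$.

For a smooth geometrically integral $k$-variety $X$ set
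\[
\UPic_\infty(\Xb)=\cone\bigl(\kb^\times\to R\Gamma(\Xb,\Gm)\bigr),
\]
an object of the derived category of discrete Galois modules. Its truncation $\tau_{\le1}$ is the extended Picard complex $\UPic(\Xb)$ of Borovoi and van Hamel. Their main theorem \cite[Theorem~1]{BvH1} is an isomorphism
\begin{equation}\label{eq:BvH}
\tau_{\le1}\UPic_\infty(\Gb)\simeq\pi_1(\Gb)^D .
\end{equation}
It has been extended to homogeneous spaces in \cite{BvH2} and by Demarche \cite{Dmr}, and to reductive group schemes over regular bases by Gonz\'alez-Avil\'es \cite{GA}. Beyond degree $1$, Petrov and Skorobogatov \cite{PS} have treated tori. Our aim is to remove the truncation in \eqref{eq:BvH}.

Let $Y$ be the flag variety of $G\ssc$. In Section~\ref{sec:K} we write down a finite complex
\[
K=\Bigl(\bigoplus_q\CH^q(\Yb)\otimes\Zh(-q)[-2q]\Bigr)\otimes\bigotimes_{\omega}S_\omega
\]
with an action of $Z(\kb)\rtimes\Gamma$. Here $\omega$ runs over a suitable basis of the weight lattice, $S_\omega$ is a two-term complex of functions on $\Zh(1)$, and the differential is of Koszul type. We then set
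\[
\cK(G)=\cone\Bigl(\Hom(\pi_1(\Gb),\Q)[-1]\to C^\bullet(\pi,K\otimes\mu)/\mu\Bigr),
\]
where $C^\bullet$ denotes continuous cochains. Only the based root datum of $G\red$ and the Galois action on it enter this definition.

Write $G\ssc=\prod_iR_{k_i/k}G_i$, where each $G_i$ is absolutely almost simple. Let $d(G)$ be the greatest common divisor of the degrees of the finite extensions of $k$ over which $G\red$ becomes quasi-split. Put $N(G)=d(G)$ if every $G_i$ is of inner type, and $N(G)=2d(G)$ otherwise.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{i:main}
For every connected linear $k$-group $G$ there is an isomorphism
\[
\UPic_\infty(\Gb)\otimes\Z[1/N(G)]\simeq\cK(G)\otimes\Z[1/N(G)]
\]
in the derived category of discrete Galois modules.
\end{introtheorem}

Thus nothing is inverted when the $G_i$ are split, whatever the central torus may be, and at most $2$ is inverted when $G\red$ is quasi-split. A version for torsors is given in Corollary~\ref{cor:torsor}.

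\begin{introcorollary}\label{i:Hi}
After inverting $N(G)$, we have for all $i$
\[
H^i(G,\Gm)\simeq H^i(k,\Gm)\oplus H^i(k,\cK(G)).
\]
\end{introcorollary}
\begin{proof}
The unit of $G$ splits $\kb^\times$ off $R\Gamma(\Gb,\Gm)$. Take Galois hypercohomology in Theorem~\ref{i:main}.
\end{proof}

\subsection*{Degree two and the Brauer group}

Let $\Bil(\pi,\mu)$ be the group of continuous biadditive maps $\pi\times\pi\to\mu$. Let $\Quad(\pi,\mu)$ be the group of continuous maps $f\colon\pi\to\mu$ for which $\delta f(a,b)=f(a)+f(b)-f(a+b)$ is biadditive. It contains $\Hom(\pi,\mu)=\Hom(\pi_1(\Gb),\Q/\Z)$, so we have a complex in degrees $0,1,2$:
\[
\cQ(G)=\Bigl(\Hom(\pi_1(\Gb),\Q)\to\Quad(\pi,\mu)\xrightarrow{\ \delta\ }\Bil(\pi,\mu)\Bigr).
\]

\begin{introtheorem}[Theorem~\ref{thm:two}]\label{i:two}
For every connected linear $k$-group $G$ there are canonical isomorphisms
\[
\tau_{\le2}\UPic_\infty(\Gb)\simeq\cQ(G)\simeq\tau_{\le2}\cK(G),
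\]
and the first of them is functorial in $G$.
\end{introtheorem}

Since $\tau_{\le1}\cQ(G)=\Hom(\pi_1(\Gb),\Q\to\Q/\Z)\simeq\pi_1(\Gb)^D$, this contains \eqref{eq:BvH}.

\begin{introcorollary}
For every connected linear $k$-group $G$ we have, functorially,
\[
\Br(G)=\Br(k)\oplus H^2(k,\cQ(G)).
\]
\end{introcorollary}
\begin{proof}
Argue as for Corollary~\ref{i:Hi}, using Theorem~\ref{i:two}.
\end{proof}

The isomorphism \eqref{eq:BvH} gives only the algebraic part of $\Br(G)$. The geometric Brauer group was studied by Iversen \cite{Iv}. The Brauer group of a torus was computed by Petrov and Skorobogatov \cite{PS}; see also Demeio \cite{Dem}. We take from \cite{PS} the idea of using quadratic functions inside the bar complex.

\subsection*{Split groups}

Let $G$ be reductive and $T$ split. Write $\Kos_q(G)$ for the Koszul complex
\[
\textstyle\bigwedge^q\X^*(T)\to\CH^1(Y)\otimes\bigwedge^{q-1}\X^*(T)\to\dots\to\CH^q(Y)
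\]
in degrees $q,\dots,2q$.

\begin{introtheorem}[Theorem~\ref{thm:split}]\label{i:split}
For a split reductive $k$-group $G$ we have
\[
\UPic_\infty(\Gb)\simeq\pi_1(\Gb)^D\oplus\bigoplus_{q\ge2}\Kos_q(G)\otimes\Q/\Z(1-q).
\]
\end{introtheorem}

The complexes $\Kos_q(G)$ are classical. They compute the cohomology groups of the compact form of $G$: see Kac \cite{Kac} for field coefficients, and Duan and Zhao \cite{DZ}, \cite{Du} for integral coefficients. Huber and Kahn \cite{HK} used them to describe the slices of the motive of $G$, and Biglari \cite{Big} decomposed this motive with rational coefficients. Theorem~\ref{i:split} says that on the level of Galois complexes all the extensions between these pieces vanish, even at the torsion primes.

\subsection*{Inner forms}

The range of degrees in Theorem~\ref{i:two} is the best possible, and there is no prime at which $d(G)$ can be ignored in Theorem~\ref{i:main}.

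\begin{introtheorem}[Theorem~\ref{thm:sharp}]
For every prime $\ell$ there are a field $k$ and an inner $k$-form $G$ of $\GL_\ell$ such that the complexes $\tau_{\le3}\UPic_\infty\otimes\Z_{(\ell)}$ of $G$ and of $\GL_\ell$ are not isomorphic.
\end{introtheorem}

We have not been able to decide whether the factor $2$ in $N(G)$ is needed for outer types. Also, the isomorphisms of Theorems~\ref{i:main} and~\ref{i:split} depend on choices, and we do not claim that they are functorial.

\section{Preliminaries}

\begin{subsec}\textit{$\ell$-adic complexes.}
Let $\ell$ be a prime. For a profinite group $\Pi$ let $D(\Pi)$ be the limit over $m$ of the derived $\infty$-categories of discrete $\Pi$-modules over $\Z/\ell^m$. Algebras, modules and tensor products in $D(\Pi)$ are understood as in \cite{Lur}. In particular, ``commutative'' means $E_\infty$, and tensor products are derived. Forgetting the action of $\Pi$ commutes with tensor products and detects isomorphisms.

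For a $k$-variety $X$, or the classifying stack of a $k$-torus, we write $A(X)=R\Gamma(\Xb,\Zl)$. This is a commutative algebra in $D(\Gamma)$. We identify a finite $k$-group $F$ with $F(\kb)$. If $F$ acts on $X$, then $A(X)$ is a commutative algebra in $D(F\rtimes\Gamma)$. The $\ell$-primary part of $R\Gamma(\Xb,\mu)$ is recovered as $\varinjlim_mA(X)\otimes\mu_{\ell^m}$.
\end{subsec}

\begin{subsec}\label{ss:poly}\textit{Polynomial algebras.}
Put $L=\Zl(-1)[-2]$. A \emph{class of weight $e$} in an object $M$ is a morphism $L^{\otimes e}\to M$, that is, an element of $H^{2e}(\Pi,M(e))$. The classes in a commutative algebra form a commutative graded ring.

For a variable $y$ of weight $e>0$ we write $\Zl[y]=\bigoplus_{i\ge0}L^{\otimes ei}$, with zero differential. This is the free associative algebra on $L^{\otimes e}$. Hence a $\Zl[y]$-module is the same as an object $M$ with a morphism $L^{\otimes e}\otimes M\to M$. Classes $y_1,\dots,y_p$ in a commutative algebra $A$ define a morphism of associative algebras
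\[
\theta\colon\Zl[y_1,\dots,y_p]=\Zl[y_1]\otimes\dots\otimes\Zl[y_p]\to A^{\otimes p}\to A .
\]
Both sides are commutative, but $\theta$ need not be a morphism of commutative algebras. This is the main difficulty of the paper; it is dealt with in Lemma~\ref{lem:twoKos}.
\end{subsec}

\begin{subsec}\label{ss:ind}\textit{Tensor induction.}
Let $\Pi'\subset\Pi$ be an open subgroup. Tensor induction $M\mapsto\bigotimes_{\Pi/\Pi'}M$ preserves quasi-isomorphisms of K-flat complexes. It therefore defines a symmetric monoidal functor $D(\Pi')\to D(\Pi)$, which carries algebras and their modules to algebras and their modules. On commutative algebras it is left adjoint to restriction. By the K\"unneth formula it takes $A(X')$ to $A(R_{k'/k}X')$, naturally in $X'$, for every finite extension $k'/k$.
\end{subsec}

\begin{lemma}\label{lem:transfer}
Let $\Pi'\subset\Pi$ be open of index prime to $\ell$. Let $M$ and $M'$ be objects of $D(\Pi)$, or modules over an algebra in $D(\Pi)$. Suppose that $\varphi\colon M\to M'$ is an isomorphism over $\Pi'$ which is $\Pi$-equivariant on cohomology. Then $M\simeq M'$ over $\Pi$.
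\end{lemma}
\begin{proof}
The corestriction of $\varphi$ acts on cohomology as $\sum_{g\in\Pi/\Pi'}g\varphi g^{-1}=[\Pi:\Pi']\varphi$.
\end{proof}

\begin{lemma}[Eilenberg--Moore]\label{lem:EM}
Let $Q$ be a $k$-torus, $F\subset Q$ a finite subgroup, and $X'\to X$ a $Q$-torsor. Then
\[
A(X)\otimes_{A(BQ)}\Zl\simeq A(X')\quad\text{in }D(F\rtimes\Gamma),
\]
where $A(BQ)\to\Zl$ is induced by $BF\to BQ$.
\end{lemma}
\begin{proof}
The commutative square formed by $X'/F$, $X$, $BF$ and $BQ$ gives a morphism from left to right. To see that it is an isomorphism we may assume that $k=\kb$, $F=1$ and $Q=\Gm^s$. By the Gysin triangles, $\Zl$ is the tensor product over $A(BQ)$ of the cones of the $s$ universal Chern classes, and $A(X')$ is the tensor product over $A(X)$ of the cones of their images.
\end{proof}

In the next two lemmas $G$ is a connected linear $k$-group. We put
\[
V=\X^*(\Gb)\otimes\Q=\Hom(\pi_1(\Gb),\Q),\qquad \Rt(\Gb,\mu)=\tau_{\ge1}R\Gamma(\Gb,\mu).
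\]

\begin{lemma}\label{lem:Kummer}
The complex $\UPic_\infty(\Gb)$ is, canonically and functorially, the cone of the morphism $V[-1]\to\Rt(\Gb,\mu)$ defined by the Kummer map $V\to H^1(\Gb,\mu)$.
\end{lemma}
\begin{proof}
Put $C=\UPic_\infty(\Gb)$. By Rosenlicht's lemma $H^0(C)=\X^*(\Gb)$. The group $H^1(C)=\Pic(\Gb)$ is finite (see \cite[\S3]{BvH1}), and $H^i(C)$ is torsion for $i\ge2$ because $\Gb$ is regular \cite[Prop.~1.4]{Gr2}. Hence $C\otimes\Q=V$. The Kummer sequence identifies $C\otimes^{\mathbf L}\Q/\Z[-1]$ with $\Rt(\Gb,\mu)$. So there is a distinguished triangle
\[
V[-1]\to\Rt(\Gb,\mu)\to C\to V .
\]
The second term lies in degrees $\ge1$, so the first arrow is determined by its effect on $H^1$. Up to a universal sign, which we absorb into $V$, this is the Kummer map. Finally, there is no nonzero morphism from a $\Q$-vector space to a complex in degrees $\ge0$ whose $H^0$ is a lattice. Hence the morphisms induced between such cones are unique.
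\end{proof}

\begin{lemma}\label{lem:cover}
\textup{(i)} There is a functorial isomorphism $\pi\simeq\pi_1^{\text{\rm\'et}}(\Gb,1)$.

\textup{(ii)} We have $R\Gamma(\Gb,\mu)\simeq R\Gamma(\pi,R\Gamma(\Gb\ssc,\mu))$, where $\pi$ acts on $\Gb\ssc$ through translations by $Z$.

\textup{(iii)} The natural morphism $R\Gamma(\pi,\mu)\to R\Gamma(\Gb,\mu)$ is bijective on $H^i$ for $i\le2$. On $H^1$ it identifies the Kummer map with the obvious map $V\to\Hom(\pi_1(\Gb),\Q/\Z)$.
\end{lemma}
\begin{proof}
Since $G\to G\red$ is a bundle of affine spaces, we may assume that $G$ is reductive. Let $C$ be its radical. For a torus $T'$ let $\widetilde{T}'$ be the inverse limit of copies of $T'$ under the power maps. Isogenies induce isomorphisms on these limits, so $\widetilde T=\widetilde T\ssc\times\widetilde C$. The kernels of $\widetilde T\to T$ and of $\widetilde T\to T\ssc\times\widetilde C$ are $\X_*(\Tb)\otimes\Zh(1)$ and $\X_*(\Tb\ssc)\otimes\Zh(1)$. Thus
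\[
G\ssc\times\widetilde C\to G
\]
is a profinite \'etale covering with kernel $\pi$, and $\pi$ projects to $G\ssc$ by the natural map $\pi\to Z$.

Over $\kb$ both factors are simply connected. This gives the isomorphism in (i). It is functorial because it is induced from a maximal torus. Over $\kb$ the scheme $\widetilde C$ has no higher cohomology with finite coefficients, so descent along the covering gives (ii). A simply connected Lie group is $2$-connected (\'E.~Cartan), so $H^i(\Gb\ssc,\mu)=0$ for $i=1,2$. This proves the first assertion of (iii). The second reduces by functoriality to $G=\Gm$, where it is clear.
\end{proof}

\section{The complex attached to a root datum}\label{sec:K}

\begin{subsec}\textit{A two-term complex.}
Let $n$ be the order of $Z$. Let $S^0$ be the group of functions from $\mu_n=\Zh(1)/n$ to $\Zh$. Consider the functions $f\colon\Zh(1)\to\Zh$ for which there is a homomorphism $\varepsilon(f)\colon\Zh(1)\to\Zh$ with
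\[
f(u+nv)=f(u)+\varepsilon(f)(v)\qquad\text{for all }u,v\in\Zh(1).
\]
Let $S^1$ be the group of these functions modulo the constants. Translations and the Galois action make $S^0$ and $S^1$ into modules over $\mu_n\rtimes\Gamma$. They are free of rank $n$ over $\Zh$, and there is an exact sequence
\begin{equation}\label{eq:S}
0\to\Zh\to S^0\xrightarrow{\ d\ }S^1\xrightarrow{\ \varepsilon\ }\Zh(-1)\to0 .
\end{equation}
Let $S$ be the complex $S^0\to S^1$. Embedding $\Zh(-1)$ in $S^0(-1)$ as the constants, we regard $\varepsilon$ as an operator $S\to S(-1)$ of degree $-1$. We have $d\varepsilon=\varepsilon d=\varepsilon^2=0$. Evaluation at $1\in\mu_n$ on $S^0$, together with $\varepsilon$ on $S^1$, gives a surjective quasi-isomorphism
\begin{equation}\label{eq:Ssmall}
S\to\Zh\oplus\Zh(-1)[-1].
\end{equation}
It is not $\mu_n$-equivariant. The operator $\varepsilon$ vanishes on its kernel and so descends to its target.
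\end{subsec}

\begin{lemma}\label{lem:E}
Let $x$ be a variable of weight $1$, and give $E=S\otimes_{\Zh}\Zl[x]$ the differential $d+x\varepsilon$. Then $E$ is a K-flat $\Zl[x]$-module and a resolution of $\Zl$. Up to sign, $x$ acts on $\Zl\simeq E$ as the first Chern class in $H^2(\mu_n\rtimes\Gamma,\Zl(1))$ of the character $\mu_n\subset\Gm$.
\end{lemma}
\begin{proof}
By \eqref{eq:Ssmall}, the module $E$ is an extension of the Koszul complex of $x$ by a contractible complex, so it is K-flat. It is the $\ell$-adic component of the complex
\[
S^0\to S^1\to S^0(-1)\to S^1(-1)\to\cdots
\]
obtained by splicing copies of \eqref{eq:S}, and $x$ is the shift by two places. Hence $E$ resolves $\Zl$, and $x$ acts, up to sign, as the Yoneda class of \eqref{eq:S}.

To compute this class, lift $1\in\Zh$ to $S^1(1)$ by a function $f\colon\Zh(1)\to\Zh(1)$ with $f(u+nv)=f(u)+v$. Choose a continuous set-theoretic section $s$ of the extension
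\[
1\to\Zh(1)\xrightarrow{\ n\ }\Zh(1)\rtimes\Gamma\to\mu_n\rtimes\Gamma\to1 .
\]
The cochain $g\mapsto s(g)f-f$ has values in $S^0(1)$. Its coboundary $s(g)s(h)f-s(gh)f$ is, up to sign, the factor set of $s$. By Kummer theory the class of this extension is the first Chern class.
\end{proof}

\begin{construction}\label{con:K}
Let $P$ be the weight lattice of $G\ssc$, with the action of $\Gamma$ coming from the based root datum. It is the sum of the modules induced from the weight lattices $P_i$ of the groups $G_i$. We choose a basis $\Omega_i$ of each $P_i$.
\begin{itemize}
\item If $G_i$ is of outer type, $\Omega_i$ is the set of fundamental weights.
\item If $G_i$ is of inner type, $\Omega_i$ is a basis such that suitable multiples $n_\omega\omega$, for $\omega\in\Omega_i$, form a basis of the root lattice. It exists by the theory of elementary divisors.
\end{itemize}
The $\Gamma$-translates of the $\Omega_i$ form a $\Gamma$-stable basis $\Omega$ of $P$.

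Let $Y$ be the variety of Borel subgroups of $G\ssc$, and let $c\colon P\to\CH^1(\Yb)$ be the isomorphism given by the first Chern class. Put
\[
H_Y=\bigoplus_q\CH^q(\Yb)\otimes\Zh(-q)[-2q].
\]
The Schubert classes form a basis of $\CH^*(\Yb)$, which is indexed by the Weyl group and permuted by $\Gamma$. Multiplication by $c(\omega)$ is given in this basis by Chevalley's formula. So these data are determined by the based root datum.

For $\omega\in\Omega$ let $S_\omega$ be a copy of $S$ on which $Z$ acts through $\omega\colon Z\to\mu_n$. We define
\[
K=H_Y\otimes\bigotimes_{\omega\in\Omega}S_\omega,\qquad
d_K=\sum_{\omega\in\Omega}\bigl(d_\omega+c(\omega)\,\varepsilon_\omega\bigr).
\]
The group $\Gamma$ acts on each factor and permutes the $S_\omega$, with the usual sign rule. Thus $K$ is a bounded complex of $Z\rtimes\Gamma$-modules which are free of finite rank over $\Zh$. Replacing $\varepsilon$ by $-\varepsilon$ gives an isomorphic complex: multiply $\CH^q$ by $(-1)^q$. We may therefore assume that the sign in Lemma~\ref{lem:E} is $+$.

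The invariant cocycle $1\in K^0$ embeds $\mu$ in $K\otimes\mu$. Let $\pi$ act on $K$ through $Z$, and let $C^\bullet(\pi,K\otimes\mu)$ be the total complex of continuous inhomogeneous cochains. Elements of $V$ define homomorphisms $\pi\to\mu$, hence $1$-cocycles. We obtain a complex of discrete Galois modules
\[
\cK(G)=\cone\bigl(V[-1]\to C^\bullet(\pi,K\otimes\mu)/\mu\bigr).
\]
\end{construction}

\begin{lemma}\label{lem:Klow}
The map $\mu\to K\otimes\mu$ is bijective on $H^i$ for $i\le2$.
\end{lemma}
\begin{proof}
We may forget the group actions and Tate twists. Filtering by $q$, we see that \eqref{eq:Ssmall} induces a quasi-isomorphism from $K\otimes\mu$ to the Koszul complex $\CH^*(\Yb)\otimes\bigwedge^*P\otimes\mu$. Its part of weight $q$ lies in degrees $q,\dots,2q$. For $q=1$ it is acyclic, because $c$ is an isomorphism. For $q=2$ its first differential comes from the split injection $\bigwedge^2P\to P\otimes P$.
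\end{proof}

\section{Brauer groups, quadratic functions, and the algebraic fundamental group}

\begin{theorem}\label{thm:two}
For every connected linear $k$-group $G$ there are canonical isomorphisms $\tau_{\le2}\UPic_\infty(\Gb)\simeq\cQ(G)\simeq\tau_{\le2}\cK(G)$. The first one is functorial in $G$.
\end{theorem}
\begin{proof}
Let $\cK_0$ be the cone of $V[-1]\to C^\bullet(\pi,\mu)/\mu$. By Lemmas~\ref{lem:Kummer} and~\ref{lem:cover} there is a canonical functorial morphism $\cK_0\to\UPic_\infty(\Gb)$ which is bijective on $H^i$ for $i\le2$. By Lemma~\ref{lem:Klow} the inclusion $\cK_0\to\cK(G)$ is also bijective on these groups.

Biadditive maps are cocycles, so $\Quad(\pi,\mu)\to\Bil(\pi,\mu)$ is a subcomplex of $C^\bullet(\pi,\mu)/\mu$. It remains to show that its inclusion is bijective on $H^1$ and $H^2$. For $H^1$ this is clear. Injectivity on $H^2$ holds by the definition of $\Quad(\pi,\mu)$.

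Let $z$ be a continuous $2$-cocycle. Its commutator $a(u,v)=z(u,v)-z(v,u)$ is biadditive and alternating. Write $\pi$ as a finite product of procyclic groups, and denote the components of $u\in\pi$ by $u_i$. The form $a$ vanishes on each factor. Hence the biadditive map $b(u,v)=\sum_{i<j}a(u_i,v_j)$ also has commutator $a$. The cocycle $z-b$ is then symmetric, and defines a commutative extension of a finite quotient of $\pi$ by $\mu$. This extension splits because $\mu$ is divisible. Thus $z$ is cohomologous to $b$.
\end{proof}

\section{Koszul complexes and flag varieties}

In this section and the next, $\ell$ is a prime and $H_Y$ stands for its $\ell$-adic component. For classes $g_1,\dots,g_m$ in a commutative algebra $A$ in $D(\Gamma)$, with $g_i$ of weight $e_i$, we put
\[
\Kos(A;g)=\bigotimes_{i=1}^m\cone\bigl(g_i\colon A\otimes L^{\otimes e_i}\to A\bigr),
\]
the tensor product being taken over $A$. We filter each cone in two steps, with $A$ in step $0$, and give $\Kos(A;g)$ the product filtration. If $A$ is a graded ring with zero differential, this is the usual Koszul algebra, filtered by exterior degree.

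The following lemma is of a kind familiar in homotopy theory; compare Strickland \cite{St}. The class $\gamma$ in its proof is the cup-one square of $t$. For the role of cup-one products in formulas of this type, see Gugenheim and May \cite{GM}.

\begin{lemma}\label{lem:cone}
Let $t$ be a class in a commutative algebra $A$. Then $2t$ and $t^2$ act as zero on the $A$-module $C=\cone(t)$.
\end{lemma}
\begin{proof}
We work with $A$-modules, and write $t\colon J\to A$ with $J=A\otimes L^{\otimes e}$. The action $J\otimes C\to C$ of $t$ is the map between the cones of the rows of the square
\[
\begin{CD}
J\otimes J@>{1\otimes t}>>J\\
@V{t\otimes1}VV@VV{t}V\\
J@>{t}>>A .
\end{CD}
\]
The symmetric group $\mathfrak S_2$ acts trivially on the complex $L^{\otimes e}\otimes L^{\otimes e}$, since $L^{\otimes e}$ has rank one and lies in even degree. This trivializes its action on $J\otimes J$, and identifies $t\otimes1$ with $1\otimes t$. The homotopy filling the square then becomes a loop $\gamma$ in the space $\Map(J\otimes J,A)$. This loop is the image of the generator of $\pi_1(B\mathfrak S_2)$ under the map $B\mathfrak S_2\to\Map(J\otimes J,A)$ defined by the equivariant morphism $t\otimes t$. Hence $2\gamma=0$.

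The same square filled with the constant homotopy has the identity of $J$ as a diagonal, so it induces zero on the cones. By subtraction, the action of $t$ is, up to sign, the composite
\[
J\otimes C\to J\otimes J[1]\xrightarrow{\ \gamma\ }A\to C .
\]
It is killed by $2$. Its square is zero because the composite $A\to C\to J[1]$ is zero.
\end{proof}

\begin{lemma}\label{lem:twoKos}
Let $\theta\colon R=\Zl[y_1,\dots,y_p]\to A$ be as in \ref{ss:poly}, and let $g_1,\dots,g_m$ be homogeneous polynomials in the $y_j$. If $\ell=2$, assume that each $g_i$ is a square modulo $2$. Then there is an isomorphism of filtered $(A,R)$-bimodules
\[
A\otimes_R\Kos(R;g)\simeq\Kos(A;g)
\]
which induces the identity on the associated graded objects.
\end{lemma}
\begin{proof}
We regard $(A,R)$-bimodules as modules over the commutative algebra $A\otimes R$. Let $M$ be the bimodule $A$, with $R$ acting on the right through $\theta$. The classes in $A\otimes R$ that act as zero on $M$ form an ideal $\mathfrak a$. Put $t_j=y_j\otimes1-1\otimes y_j$.

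Suppose that $p=1$. The map $A\otimes R\to M$ defined by $1\in A$ kills $t_1$, so it extends to $\cone(t_1)$. Since $-t_1$ is monic of degree one in $1\otimes y_1$, the composite $A\to A\otimes R\to\cone(t_1)$ is an isomorphism. Hence $M\simeq\cone(t_1)$. For arbitrary $p$, the bimodule $M$ is by construction the tensor product over $A$ of the corresponding bimodules in one variable. By Lemma~\ref{lem:cone}, the ideal $\mathfrak a$ therefore contains all $2t_j$ and $t_j^2$.

The polynomials $g$ with $g\otimes1-1\otimes g\in\mathfrak a$ form a $\Zl$-subalgebra. It contains $2g$ for every $g$, because $g\otimes1-1\otimes g$ lies in the ideal generated by the $t_j$. It contains $y_j^2$, because
\[
y_j^2\otimes1-1\otimes y_j^2=t_j^2+2t_j(1\otimes y_j).
\]
So it contains all the $g_i$, whether $\ell$ is odd or even. In other words, left and right multiplication by $g_i$ are homotopic as bimodule maps. A homotopy gives an isomorphism of filtered bimodules
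\[
M\otimes_R\Kos(R;g_i)\simeq\Kos(A;g_i)\otimes_AM
\]
which is the identity on the graded pieces. Apply these isomorphisms for $i=1,\dots,m$ in turn.
\end{proof}

\begin{subsec}\label{ss:facts}\textit{Chow rings of flag varieties.}
Let $G$ be a split reductive group, $TU$ a Borel subgroup with $T$ split and $U$ unipotent, and $Y=G/TU$. A character $\chi$ of $T$ has a Chern class $c(\chi)\in\CH^1(Y)$, defined by the $T$-torsor $G/U\to Y$. We use the following known facts.
\begin{enumerate}
\item[(a)] The ring $\CH^*(Y)=\CH^*(\Yb)$ is free over $\Z$, and the cycle map identifies $H_Y$ with the cohomology of $A(Y)$. This follows from the Bruhat decomposition.
\item[(b)] The $\F_\ell$-algebra $\CH^*(Y)/\ell$ is a complete intersection. See \cite{Kac}, and \cite[Lemma~2.5]{DZ} for simple groups; the general case is a tensor product of these.
\item[(c)] The quotient of $\CH^*(Y)/\ell$ by the classes $c(\chi)$ is the Hopf algebra $\CH^*(G)/\ell$, see \cite{Gr1}. By Borel's structure theorem it has the form $\F_\ell[w_1,\dots,w_r]/(w_1^{\ell^{a_1}},\dots,w_r^{\ell^{a_r}})$, with $w_i$ homogeneous and $a_i\ge1$; see \cite{Kac}.
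\end{enumerate}
For a family $z$ of characters we abbreviate $\Kos(H_Y;c(z))$ to $\Kos(H_Y;z)$.
\end{subsec}

\begin{proposition}\label{prop:formal}
In the situation of \ref{ss:facts}, let $x_1,\dots,x_s,z_1,\dots,z_t$ be a basis of $\X^*(T)$. Put $Q=\bigcap_j\ker z_j$ and $X=G/QU$. Assume that $s=0$ or that $G$ is semisimple and simply connected. If $\ell=2$, assume also that $Q[2]$ is central in $G$. Then
\[
A(X)\simeq\Kos(H_Y;z)
\]
as right modules over $\Zl[x_1,\dots,x_s]$, where $x_i$ acts through $c(x_i)$. If $t=0$, the isomorphism can be chosen to induce the identity on cohomology.
\end{proposition}
\begin{proof}
\emph{Step 1: a presentation.}
Let $\overline H$ be the quotient of $\CH^*(Y)/\ell$ by the classes $c(z_j)$. The $c(x_i)$ are linearly independent in $\overline H$, since $c$ is an isomorphism when $G$ is simply connected. Complete them to a minimal system of generators of $\overline H$ by homogeneous elements $y_1,\dots,y_p\in\CH^*(Y)$. Put $R=\Zl[x,y]$. The map $R[z]\to H_Y$ is surjective. By (a), (b) and Nakayama's lemma, its kernel is generated by a homogeneous regular sequence $f_1,\dots,f_m$. Write
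\[
f_i=g_i-\sum_jb_{ij}z_j,\qquad g_i\in R,\quad b_{ij}\in R[z].
\]
Let $u_i$ and $v_j$ be the exterior generators of $\Kos(R;g)$ and $\Kos(H_Y;z)$. The morphism of differential graded $R$-algebras
\[
\alpha\colon\Kos(R;g)\to\Kos(H_Y;z),\qquad u_i\mapsto\sum_jb_{ij}v_j,
\]
is a quasi-isomorphism. Indeed, it is the composite
\[
\Kos(R;g)\to\Kos(R[z];g,z)\simeq\Kos(R[z];f,z)\to\Kos(H_Y;z),
\]
where the middle map is a change of exterior generators, and the outer maps are quasi-isomorphisms because $z$ and $f$ are regular sequences.

\emph{Step 2: if $\ell=2$, the $g_i$ can be chosen to be squares modulo $2$.}
Their reductions generate the kernel $\mathfrak b$ of $\F_2[x,y]\to\overline H$. The group $G/Q[2]$ is split reductive, with flag variety $Y$ and with character lattice spanned by the $2x_i$ and the $z_j$. By (c) applied to this group, $\overline H=\F_2[w]/(w_1^{2^{a_1}},\dots,w_r^{2^{a_r}})$. Since $x,y$ is a minimal system of generators, homogeneous lifts of the $w_i$ are free generators of $\F_2[x,y]$. Hence $\mathfrak b$ is minimally generated by squares.

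Consider the graded free module on the $u_i$, which maps onto $\mathfrak b$. These minimal generators lift to part of a homogeneous basis, and the remaining basis elements can be chosen to map to $0$. Lift this change of basis to $R$ and apply it to $f_1,\dots,f_m$. The new $g_i$ are squares modulo $2$.

\emph{Step 3: the Leray filtration.}
The projection $p\colon X\to Y$ is a torsor under the split torus $T/Q$ with coordinates $z_j$. Put $F_j=R\Gamma(\Yb,\tau_{\le j}Rp_*\Zl)$. Truncation is multiplicative, so this finite filtration makes $A(X)$ a filtered commutative $A(Y)$-algebra. The cohomology of the associated graded algebra, with its connecting differential, is the second page of the Leray spectral sequence, that is, $\Kos(H_Y;z)$. Moreover $F_0=A(Y)$, and $F_1$ is the cone of
\[
(c(z_1),\dots,c(z_t))\colon(A(Y)\otimes L)^{\oplus t}\to A(Y).
\]

We use the cycle classes over $k$ of the $c(x_i)$ and $y_j$ to define $\theta\colon R\to A(Y)$. The relation $g_i=\sum_jb_{ij}c(z_j)$ holds in $\CH^*(Y)\otimes\Zl$, hence also among classes in $A(Y)$. It gives a filtered $A(Y)$-linear map $\Kos(A(Y);g_i)\to F_1$ which is the identity in step $0$ and sends $u_i$ to $\sum_jb_{ij}v_j$ on the graded piece of degree $1$. Multiplying these maps in $A(X)$, and using Lemma~\ref{lem:twoKos}, we obtain a morphism of filtered right $R$-modules
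\[
\beta\colon\Kos(R;g)\to A(Y)\otimes_R\Kos(R;g)\simeq\Kos(A(Y);g)\to A(X).
\]
On the cohomology of the associated graded objects $\beta$ induces $\alpha$. Since $\alpha$ is a quasi-isomorphism and the filtrations are finite, $\beta$ is an isomorphism. Both $\alpha$ and $\beta$ are linear over $\Zl[x]$, so $\alpha\beta^{-1}$ is the required isomorphism. If $t=0$, both induce the natural isomorphism $R/(g)\to H_Y$ on cohomology.
\end{proof}

\begin{theorem}\label{thm:split}
For a split reductive $k$-group $G$ we have
\[
\UPic_\infty(\Gb)\simeq\pi_1(\Gb)^D\oplus\bigoplus_{q\ge2}\Kos_q(G)\otimes\Q/\Z(1-q).
\]
\end{theorem}
\begin{proof}
Proposition~\ref{prop:formal} with $s=0$ gives, for every $\ell$,
\begin{equation}\label{eq:split}
A(G)=A(G/U)\simeq\bigoplus_q\Kos_q(G)\otimes\Zl(-q).
\end{equation}
Hence $\Rt(\Gb,\mu)\simeq\bigoplus_{q\ge1}\Kos_q(G)\otimes\Q/\Z(1-q)$. The summands with $q\ge2$ lie in degrees $\ge2$, so they receive no nonzero morphism from $V[-1]$. By Lemma~\ref{lem:Kummer}, $\UPic_\infty(\Gb)$ is the direct sum of these summands and of the cone of a morphism $V[-1]\to\Kos_1(G)\otimes\Q/\Z$. This cone has no cohomology above degree $1$, because $c\colon\X^*(T)\to\CH^1(Y)$ has finite cokernel. So it is $\tau_{\le1}\UPic_\infty(\Gb)\simeq\pi_1(\Gb)^D$.
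\end{proof}

Triality at the prime $3$ needs a separate argument.

\begin{lemma}\label{lem:triality}
Let $\ell=3$, and let $G$ be quasi-split and simply connected of type ${}^3D_4$ or ${}^6D_4$. Then $A(G)\simeq\Kos(H_Y;\Omega)$ in $D(\Gamma)$.
\end{lemma}
\begin{proof}
The group $G$ is determined by a cubic extension of $k$, which can be written as $k[u]/(u^3+au+a)$. So $G$ descends to $\Q(a)$, and we may assume that $k$ has cohomological $3$-dimension at most $3$.

Let $T$ be a maximal torus of a Borel $k$-subgroup. Lemma~\ref{lem:EM} gives $A(G)\simeq A(Y)\otimes_{A(BT)}\Z_3$. Filter $A(Y)$ and $A(BT)$ by $W_q=\tau_{\le2q}$. These filtrations are multiplicative, so they induce an exhaustive filtration $W$ on $A(G)$. Its associated graded object is the derived tensor product of $H_Y$ and $\Z_3$ over the cohomology ring of $BT$. This is $\Kos(H_Y;\Omega)$, graded by weight.

Since $3$ is not a torsion prime for $D_4$, the ring $H_Y$ is the quotient of the cohomology ring of $BT$ by a regular sequence of weights $2,4,4,6$; see \cite{Dmz}. The cohomology of $\Kos(H_Y;\Omega)$ is therefore an exterior algebra over $\Z_3$ on generators of these weights and of degrees $3,7,7,11$. The nonzero $\mathrm{gr}^W_q$ have their cohomology in the following degrees:
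\[
\begin{array}{c|ccccccccc}
q&0&2&4&6&8&10&12&14&16\\ \hline
\text{degrees}&0&3&7&10,11&14&17,18&21&25&28
\end{array}
\]
Each column starts at least $3$ above the end of the preceding one. Hence $\Hom(\mathrm{gr}^W_q,W_{q-1}[1])$ is built from Galois cohomology groups of $3$-adic lattices in degrees $\ge4$. These vanish, so the filtration splits.
\end{proof}

\section{The Comparison Theorem}

\begin{theorem}\label{thm:main}
For every connected linear $k$-group $G$ there is an isomorphism
\[
\UPic_\infty(\Gb)\otimes\Z[1/N(G)]\simeq\cK(G)\otimes\Z[1/N(G)]
\]
in the derived category of discrete Galois modules.
\end{theorem}

We deduce the theorem from a description of $A(G\ssc)$ together with the action of the center.

\begin{proposition}\label{prop:sc}
Let $G$ be semisimple and simply connected, and let $\ell$ be a prime not dividing $N(G)$. Then $A(G)\simeq K\otimes_{\Zh}\Zl$ in $D(Z\rtimes\Gamma)$.
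\end{proposition}
\begin{proof}
\emph{Step 1: reduction to the quasi-split case.}
Let $G_0$ be the quasi-split inner form of $G$. It has the same center and the same complex $K$. Over some extension of degree prime to $\ell$ there is an isomorphism $\psi\colon G_0\to G$ inducing the identity on the based root datum, hence on $Z$. The Galois conjugates of $\psi$ differ from $\psi$ by inner automorphisms. These act trivially on cohomology, because $G$ is connected. By Lemma~\ref{lem:transfer}, $A(G)\simeq A(G_0)$ in $D(Z\rtimes\Gamma)$. From now on $G$ is quasi-split, with Borel subgroup $TU$, and $\X^*(\Tb)=P$.

\emph{Step 2: reduction to the $\ell$-primary part of $Z$.}
Write $Z=F\times F'$, where $F$ is the $\ell$-Sylow subgroup. The group $F'$ acts trivially on the cohomology of $A(G)$ and of each $S_\omega$, and its order is invertible in $\Zl$. Hence both complexes in the proposition are quasi-isomorphic to their $F'$-invariants; for $K$, filter by $q$. So they are inflated from $F\rtimes\Gamma$, and it suffices to compare them in $D(F\rtimes\Gamma)$.

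\emph{Step 3: a quotient of $G$.}
Define subsets $I_i\subset\Omega_i$ as follows.
\begin{enumerate}
\item[(1)] If $\ell=2$, then every $G_i$ is split, and we put $I_i=\{\omega\in\Omega_i: n_\omega\text{ is even}\}$.
\item[(2)] If $\ell=3$ and $G_i$ is of type ${}^3D_4$ or ${}^6D_4$, we put $I_i=\emptyset$.
\item[(3)] In all other cases we put $I_i=\Omega_i$.
\end{enumerate}
Let $I\subset\Omega$ be the union of the $\Gamma$-translates of the $I_i$, and let $I'=\Omega\smallsetminus I$. Every $\omega\in I'$ is trivial on $F$. So $F$ lies in the quasi-trivial torus $Q=\bigcap_{\omega\in I'}\ker\omega$, whose character group has basis $I$. Put $X=G/QU$.

For a $\Gamma$-stable subset $J\subset\Omega$, let $R_J=\Zl[x_\omega:\omega\in J]$, with $\Gamma$ permuting the variables. Tensor induction of $\theta\colon\Zl[x]\simeq A(B\Gm)$ gives an isomorphism of associative algebras $R_I\simeq A(BQ)$. Thus the $Q$-torsor $G/U\to X$ makes $A(X)$ a right $R_I$-module. We claim that
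\begin{equation}\label{eq:claim}
A(X)\simeq\Kos(H_Y;I')\qquad\text{as right $R_I$-modules.}
\end{equation}

Both sides take products of groups to tensor products, and Weil restrictions to tensor inductions. By \ref{ss:ind} we may therefore assume that $G$ is absolutely almost simple. In case (1) we have $Z=\prod_\omega\mu_{n_\omega}$ in the coordinates $\Omega$. Hence $Q[2]$ is central, and Proposition~\ref{prop:formal} applies. Case (2) is Lemma~\ref{lem:triality}. In case (3) the prime $\ell$ is odd, $X=Y$, and $G$ splits over an extension of degree prime to $\ell$. Over this extension Proposition~\ref{prop:formal} gives an isomorphism $A(Y)\simeq H_Y$ of $R_I$-modules inducing the identity on cohomology. Lemma~\ref{lem:transfer} then gives an isomorphism over $k$. This proves \eqref{eq:claim}.

\emph{Step 4: recovering $G$.}
Let $E_\omega=S_\omega\otimes_{\Zh}\Zl[x_\omega]$ be the complex of Lemma~\ref{lem:E}, and put $E_J=\bigotimes_{\omega\in J}E_\omega$. Let $\Gamma_\omega$ be the stabilizer of $\omega$. By Lemma~\ref{lem:E} and \ref{ss:poly}, $E_\omega$ is isomorphic to the $\Zl[x_\omega]$-module $\Zl$ in $D(F\rtimes\Gamma_\omega)$ on which $x_\omega$ acts as the Chern class of $\omega|_F$. Now apply tensor induction. We find that $E_I$ is the module $\Zl$ over $R_I\simeq A(BQ)$ which occurs in Lemma~\ref{lem:EM}. We also find that $E_{I'}$ is the augmentation module $\Zl$ over $R_{I'}$, since $\omega|_F$ is trivial for $\omega\in I'$.

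By Construction~\ref{con:K}, $K\otimes_{\Zh}\Zl$ is the ordinary tensor product of $H_Y$ and $E_\Omega=E_I\otimes E_{I'}$ over $R_\Omega$. It is also the derived one, because $E_\Omega$ is K-flat. Using the Koszul resolution of $\Zl$ over $R_{I'}$, then \eqref{eq:claim}, then Lemma~\ref{lem:EM}, we get
\[
K\otimes_{\Zh}\Zl\simeq\Kos(H_Y;I')\otimes_{R_I}E_I\simeq A(X)\otimes_{A(BQ)}\Zl\simeq A(G/U)=A(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $\ell\nmid N(G)$ apply Proposition~\ref{prop:sc} to $G\ssc$. Multiplying the isomorphism by a unit of $\Zl$, we may assume that it preserves $1\in H^0$. Let $\mu'=\mu\otimes\Z[1/N(G)]$. Passing to torsion coefficients and summing over $\ell$, we obtain an isomorphism
\[
R\Gamma(\Gb\ssc,\mu')\simeq K\otimes\mu'
\]
in the derived category of discrete $Z\rtimes\Gamma$-modules. It is compatible with the maps from $\mu'$ to the two sides. By Lemma~\ref{lem:cover}(ii),
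\[
R\Gamma(\Gb,\mu')\simeq C^\bullet(\pi,K\otimes\mu'),
\]
compatibly with the maps from $C^\bullet(\pi,\mu')$. Apply $\tau_{\ge1}$. By Lemma~\ref{lem:cover}(iii), the morphism from $V[-1]$ in Lemma~\ref{lem:Kummer} corresponds to the one in Construction~\ref{con:K}. Hence their cones are isomorphic.
\end{proof}

\section{Torsors and inner forms}

\begin{corollary}\label{cor:torsor}
Let $X$ be a $k$-torsor under a connected linear $k$-group $G$, and suppose that $X$ has a zero-cycle of degree $m>0$. Then $\UPic_\infty(\Xb)\simeq\cK(G)$ after inverting $mN(G)$.
\end{corollary}
\begin{proof}
A point of $X$ over a finite extension $k'$ gives an isomorphism $\UPic_\infty(\Xb)\to\UPic_\infty(\Gb)$ over $k'$. Translations act trivially on $H^0(\UPic_\infty(\Gb))=\X^*(\Gb)$. They also act trivially on the higher cohomology groups, which are quotients of the groups $H^i(\Gb,\mu)$. So the induced map $\varphi$ on cohomology is independent of the point, and is $\Gamma$-equivariant. The linear combination of corestrictions prescribed by the zero-cycle induces $m\varphi$. Now apply Theorem~\ref{thm:main}.
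\end{proof}

The counterexample in degree $3$ rests on the link between the group of units of a central simple algebra and its Severi--Brauer variety. For the motivic side of this link, see Shinder \cite{Sh}.

\begin{theorem}\label{thm:sharp}
Let $D$ be a central simple $k$-algebra of prime degree $\ell$ whose class does not lie in $\ell\Br(k)$, and let $G=\GL_1(D)$. Then the complexes $\tau_{\le3}\UPic_\infty\otimes\Z_{(\ell)}$ of $G$ and of $\GL_\ell$ are not isomorphic. Such $k$ and $D$ exist for every $\ell$.
\end{theorem}
\begin{proof}
Suppose that the complexes are isomorphic. Taking the fibre of multiplication by $\ell$ and truncating, we find that $\tau_{\le3}\tau_{\ge1}R\Gamma(-,\mu_\ell)$ is the same for the two groups. For $\GL_\ell$ it is the direct sum of its shifted cohomology modules, by \eqref{eq:split}. The same then holds for $G$. Since the unit of $G$ splits off $H^0$, the map
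\begin{equation}\label{eq:onto}
H^3(G,\mu_\ell^{\otimes2})\to H^3(\Gb,\mu_\ell^{\otimes2})^\Gamma
\end{equation}
is surjective.

Let $\Sigma$ be the Severi--Brauer variety of $D$, and $M$ the variety of idempotents of reduced rank $1$ in $D$. The map $e\mapsto eD$ makes $M$ a bundle of affine spaces over $\Sigma$. Consider
\[
r\colon\Gm\times M\to G,\qquad(t,e)\mapsto1+(t-1)e .
\]
Pull-back along $r$, followed by the residue at $t=0$, gives a homomorphism
\[
H^3(G,\mu_\ell^{\otimes2})\to H^2(M,\mu_\ell)=H^2(\Sigma,\mu_\ell).
\]
Over $\kb$ it is an isomorphism. Indeed, over $\mathbf C$ the map $r$ is, up to homotopy, the reflection map $S^1\times\mathbf{CP}^{\ell-1}\to U(\ell)$, which takes $H_1(S^1)\otimes H_2(\mathbf{CP}^{\ell-1})$ isomorphically onto $H_3(U(\ell))$; see \cite[Ch.~IV]{SE}. By the surjectivity of \eqref{eq:onto}, the hyperplane class $h\in H^2(\overline\Sigma,\mu_\ell)$ comes from $H^2(\Sigma,\mu_\ell)$.

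The complex $\tau_{\le1}R\Gamma(\overline\Sigma,\Gm)$ is an extension of $\Pic(\overline\Sigma)[-1]=\Z[-1]$ by $\kb^\times$, with class $\pm[D]\in\Br(k)$; see \cite[\S7.1]{CTS}. The fibre of multiplication by $\ell$ on it is $\tau_{\le2}R\Gamma(\overline\Sigma,\mu_\ell)$. So the obstruction to lifting $h$ is, up to sign, the image of $[D]$ under the injection $\Br(k)/\ell\to H^3(k,\mu_\ell)$. This image is nonzero, a contradiction.

For the last assertion, take a prime $p\equiv1+\ell\pmod{\ell^2}$ and a ramified character $\chi\in H^1(\Q_p,\Q/\Z)$ of order $\ell$. The $\ell$-primary part of $\Z_p^\times$ has order $\ell$, so by local class field theory $\chi$ is not divisible by $\ell$. The cyclic algebra $D=(\chi,t)$ over $k=\Q_p(t)$ has residue $\pm\chi$ at $t=0$, hence $[D]\notin\ell\Br(k)$. For $\ell=2$ one may also take the Hamilton quaternions over $\mathbf R$.
\end{proof}

The groups $\GL_1(D)$ and $\GL_\ell$ have the same based root datum, with trivial Galois action. Hence no complex that depends only on these data can compute $\tau_{\le3}\UPic_\infty(\Gb)\otimes\Z_{(\ell)}$ for all $G$.

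\end{document}
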